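# Infinitely many breathers and the unstable manifold of the Yajima–Oikawa system

Claude

*Autonomous unpublished manuscript*

**Abstract.** The plane wave of the doubly periodic two-dimensional Yajima–Oikawa (YO) system has infinitely many unstable modes. We extend the known $M$-breather solutions to $M=\infty$ by Fredholm determinants and prove that they are nonsingular. We then prove that this family is complete. Apart from a discrete set of periods, every smooth solution that tends exponentially to the plane wave as $t\to-\infty$ is such a breather, with uniquely determined amplitudes. Its lifespan equals that of the linearized solution with the same amplitudes. Consequently, some arbitrarily small smooth perturbations of the plane wave blow up at a prescribed time, and others admit no smooth local solution. In the one-dimensional case every solution of this kind is a finite breather and is homoclinic.

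## 1. Introduction

Spatially periodic breathers describe the nonlinear stage of modulational instability. For the nonlinear Schrödinger (NLS) equation, the Akhmediev breather [1] is a homoclinic orbit of the plane wave [2], and its multi-mode versions represent the unstable manifold [3]. Doubly periodic analogues are known for the Davey–Stewartson equations [4,5]. Each of these solutions contains finitely many modes.

The one-dimensional YO system [6] models the resonance between a long wave and a short wave. Its homoclinic orbits were found by Bäcklund transformations [7] and by the bilinear method [8]. Its higher-order rogue waves were given in [9].

For the two-dimensional system [10], Chen, Chen, Feng and Maruno [11] constructed two kinds of $M$-breathers as $2M\times2M$ determinants. Rao and coauthors extended such formulas to several components [12,13] and stated a half-plane condition for nonsingularity [13, Remark 1]. A nonlocal version is treated in [14]. For other equations, infinite superpositions appear in [15], and Fredholm determinants for NLS breather gases in [16]. To our knowledge, it has remained open whether breathers account for all periodic YO solutions that leave the plane wave.

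In this paper we settle this question for exponentially converging solutions. Finite breathers do not suffice in two dimensions. Once $M=\infty$ is allowed, a determinant formula gives a bijection from the linear unstable solutions onto the nonlinear ones (Theorem 4.2), and it preserves the lifespan (Theorem 5.1). Blow-up and nonexistence follow (Theorems 5.2 and 5.3).

We use several classical ideas: the construction by residue conditions of Dubrovin, Malanyuk, Krichever and Makhankov [17], a vanishing lemma in the manner of Zhou [18], Kato's adiabatic transport [19], and Levinson's dichotomy argument [20]. A related high-frequency instability was found for the Zakharov equations by Colin and Métivier [21].

## 2. Linear problem and Fredholm determinant solution

### 2.1. Linear problem

With real $L,a,\sigma$, the two-dimensional YO system reads
$$iS_t+iS_y-S_{xx}-LS=0,\qquad L_t-2aL_x+2\sigma(SS^*)_x=0 .$$
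Its $y$-independent solutions solve the one-dimensional system. Put
$$S=\rho e^{-i\alpha t}q(x+2at,y,t),\qquad L=\alpha+u(x+2at,y,t),\qquad \gamma=\sigma\rho^2\ne0 .$$
The plane wave becomes $(q,u)=(1,0)$, and the system becomes
$$q_t+q_y+2aq_x+iq_{xx}+iuq=0,\qquad u_t+2\gamma(|q|^2)_x=0. \tag{1}$$
After reflecting $x$ if necessary, we have $\gamma>0$. Define
$$E(z)=iz^2+2az+\frac\gamma z,\qquad \xi(z)=zx-E(z)y+\frac{\gamma t}z,$$
$$D_z=\partial_x+z,\qquad \mathcal S_z=\partial_t+\partial_y+2aD_z+iD_z^2+iu .$$
The linear problem for $\psi=e^\xi m$ and $\chi=e^\xi\tilde m$ is
$$\mathcal S_0\psi=0,\qquad \psi_t=\gamma q\chi,\qquad \chi_x=q^*\psi. \tag{2}$$
If $q,u,m,\tilde m$ are $2\pi$-periodic in $x$ and $z\notin i\mathbb Z$, it is equivalent to
$$m_t=(A_z-\gamma/z)m,\qquad \mathcal L_zm=E(z)m, \tag{3}$$
where
$$A_z=\gamma qD_z^{-1}q^*,\qquad \mathcal L_z=\partial_y+2aD_z+iD_z^2+iu+A_z .$$

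**Lemma 2.1.** For a smooth solution of (1) with $x$-period $2\pi$, we have $\partial_t\mathcal L_z=[A_z,\mathcal L_z]$.

*Proof.* Let $\mathcal S'=\mathcal S_z-iu$. The first equation of (1) gives the operator identities
$$\mathcal S_zq=q\mathcal S'+2iq_xD_z,\qquad q^*\mathcal S_z=\mathcal S'q^*-2iD_zq_x^*.$$
Hence $[\partial_t-A_z,\mathcal S_z]=iu_t+2i\gamma(|q|^2)_x=0$. Finally, $\mathcal L_z=\mathcal S_z-(\partial_t-A_z)$. ∎

### 2.2. Fredholm determinant solution

Periodicity is not assumed in this subsection. Let $J_+$ be a finite or countable set. Let $z_j,w_j$ $(j\in J_+)$ be pairwise distinct points of $\operatorname{Re}z>0$ that accumulate at most at $0$ and $\infty$, and let $c_j\in\mathbb C$. To each $j$ attach a partner index $-j$ with
$$z_{-j}=-w_j^*,\qquad w_{-j}=-z_j^*,\qquad c_{-j}=c_j^*. \tag{4}$$
Let $J$ be the set of all indices, and put
$$b_j=c_je^{\xi(w_j)-\xi(z_j)},\qquad K_{jh}=\frac{b_j}{w_j-z_h},\qquad 
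\kappa_j=\max\Big\{1,|z_j|,|w_j|,\sup_h|w_{\pm j}-z_h|^{-1}\Big\}.$$
Then $b_{-j}=b_j^*$. Both $|\operatorname{Re}z_j|^{-1}$ and $|\operatorname{Re}w_j|^{-1}$ are at most $2\kappa_j$, so each derivative of $b_j$ costs a factor $O(\kappa_j^2)$.

We work on an open set of points $(x,y,t)$, or on a closed half-space, where
$$\sum_j\kappa_j^s|b_j|\quad\text{converges locally uniformly for every } s. \tag{5}$$
Row $j$ of $K$ is bounded by $\kappa_j|b_j|$. Hence $K$ is compact on $\ell^1(J)$. By Hadamard's inequality, the expansions in principal minors of
$$f=\det(\delta_{jh}-K_{jh}),\qquad g=\det\Big(\delta_{jh}-\frac{w_j}{z_j}K_{jh}\Big) \tag{6}$$
converge absolutely.

**Lemma 2.2.** The operator $I-K$ is invertible on $\ell^1(J)$.

*Proof.* Let $r=Kr$ and $v(z)=\sum_jr_j/(z-z_j)$. Then $r_j=b_jv(w_j)$ and $|r_j|\le\kappa_j|b_j|\,\|r\|_1$, which justifies termwise integration below. With $\varsigma_j=\operatorname{sgn}\operatorname{Re}z_j$,
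$$\frac1{2\pi}\int_{\mathbb R}|v(i\nu)|^2d\nu=\sum_{j,h}\frac{\varsigma_j+\varsigma_h}{2}\frac{r_jr_h^*}{z_j+z_h^*}
=-\operatorname{Re}\sum_j\varsigma_j\,b_jv(w_j)v(w_{-j})^* .$$
The real parts of the terms $j$ and $-j$ cancel. So $v$ vanishes on the imaginary axis, hence identically, and $r=0$. The Fredholm alternative completes the proof. ∎

Define $r=(I-K)^{-1}(b_j)_j$, $\tilde r=(I-K)^{-1}(b_j/w_j)_j$, and
$$m=1+\sum_j\frac{r_j}{z-z_j},\quad \tilde m=\frac1z+\sum_j\frac{\tilde r_j}{z-z_j},\quad q=1-\sum_j\frac{r_j}{z_j},\quad u=-2\partial_x\sum_jr_j. \tag{7}$$
Both $v=m$ and $v=\tilde m$ satisfy
$$\operatorname{Res}_{z_j}v=b_jv(w_j). \tag{8}$$

Suppose first that $J$ is finite. The matrix $K$ is diagonally conjugate to $c_je^{\xi(w_j)-\xi(z_h)}/(w_j-z_h)$, whose $x$-derivative has rank one. This gives $(\ln f)_x=-\sum r_j$. The formula for a rank-one perturbation of a determinant gives $q=g/f$. Since $K_{jh}^*=b_{-j}/(w_{-h}-z_{-j})$, the functions $f$ and $u$ are real.

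Write $m^\sharp(z)=m(-z^*)^*$. By (8), the residues of $\tilde m\,m^\sharp$ at $z_j$ and $w_j$ cancel. Comparing the residues at $0$ and $\infty$ gives $q^*=1+\sum\tilde r_j$.

In terms of $e^\xi v$, the conditions (8) have constant coefficients, so differentiation preserves them. They therefore hold for
$$e^{-\xi}\mathcal S_0(e^\xi m)=m_t+m_y+2am_x+im_{xx}+2izm_x+ium,$$
$$m_t+\gamma m/z-\gamma q\tilde m,\qquad \tilde m_x+z\tilde m-q^*m .$$
These three rational functions are regular at $0$ and vanish at $\infty$. By Lemma 2.2 they are zero, which proves (2). The first one at $z=0$ is the first equation of (1). The coefficient of $1/z$ at infinity in the second gives $\partial_t\sum r_j=\gamma(|q|^2-1)$, and hence the second equation of (1).

For infinite $J$, set $c_{\pm j}=0$ outside finite sets that exhaust $J$. By (5), the truncated operators converge to $K$ in norm, locally uniformly and with all derivatives. By Lemma 2.2 the same holds for $r$ and $\tilde r$ in $\ell^1$. Their linear equations then give convergence with every weight $\kappa_j^s$, so all the identities pass to the limit.

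Finally, replace $c$ by $\epsilon c$ with $0\le\epsilon\le1$. The determinant $f$ stays real and nonzero, and equals $1$ at $\epsilon=0$. We have proved the following.

**Theorem 2.3.** Under (5), we have $f>0$, and
$$q=g/f,\qquad u=2(\ln f)_{xx} \tag{9}$$
is a smooth solution of (1). The functions $m,\tilde m$ of (7) solve (2).

**Remark 2.4.** In terms of the parameters $\Omega,\omega$ of [11], Breather-I corresponds to $z,w=i(\Omega+a\pm\omega/2)$, and Breather-II to $z,w=ia-\Omega\mp\omega/2$. After exchanging $j$ and $-j$ if necessary, the half-plane condition means $\operatorname{Im}\Omega\ne0$ for the first kind and $2|\operatorname{Re}\Omega|>|\omega|$ for the second. Theorem 2.3 allows infinite mixtures of both kinds.

## 3. Doubly periodic breathers

### 3.1. Unstable modes

By scaling, we take the periods to be $2\pi$ in $x$ and $Y$ in $y$. Let $\mathbb T^2$ be this torus, let $\Gamma=\mathbb Z\times(2\pi/Y)\mathbb Z$, and let $\langle\cdot\rangle$ denote the mean in $x$.

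A mode $e^{ikx+ily+\Lambda t}$ of the linearization of (1), with $(k,l)\in\Gamma$, satisfies
$$\Lambda\big[(\Lambda+il+2iak)^2+k^4\big]=-4i\gamma k^3 .$$
For $k\neq0$, the substitution $\Lambda+il+2iak=2kz+ik^2$ turns this into $\Lambda=\Lambda_k(z)$ and $\Delta_{k,l}(z)=0$, where
$$\Lambda_k(z)=\frac{\gamma}{z+ik}-\frac\gamma z,$$
$$\Delta_{k,l}(z)=E(z+ik)-E(z)+il=\Lambda_k(z)-2kz+i(l+2ak-k^2). \tag{10}$$
The cubic $z(z+ik)\Delta_{k,l}(z)$ has leading coefficient $-2k$, and its roots are symmetric under $z\mapsto-z^*$. So it has at most one root in $\operatorname{Re}z>0$, and that root is simple.

From now on, $J_+$ is the set of $j=(k_j,l_j)\in\Gamma$ with $k_j>0$ for which such a root $z_j$ exists. Put
$$w_j=z_j+ik_j,\qquad \mu_j=\operatorname{Re}z_j,\qquad \Lambda_j=\Lambda_{k_j}(z_j),\qquad \lambda_j=\operatorname{Re}\Lambda_j=2k_j\mu_j .$$
Then $b_j=c_je^{ik_jx+il_jy+\Lambda_jt}$, and the partner $-j$ is the mode $(-k_j,-l_j)$. Moreover,
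$$\Delta_{k,l}(z)=0,\ \ \operatorname{Re}\Lambda_k(z)>0\quad\Longleftrightarrow\quad (k,l)=j\in J,\ \ z=z_j. \tag{11}$$

For $j\in J_+$, the real part of $\Delta_j(z_j)=0$ gives $\gamma|w_j|^{-2}=2k_j+\gamma|z_j|^{-2}$. Hence $|z_j|>|w_j|$, and
$$|z_j|>\frac{k_j}2,\qquad 0<\frac\gamma{|w_j|^2}-2k_j<\frac{4\gamma}{k_j^2},\qquad \lambda_j<\sqrt{2\gamma k_j}. \tag{12}$$
The imaginary part gives
$$l_j+2ak_j+k_j^2=O(k_j^{1/2}), \tag{13}$$
so there are $O(k^{1/2})$ unstable modes with a given $k$. The other two roots of the cubic have real parts $-\mu_j$ and $0$. Therefore
$$|\Delta_j'(z_j)|\ge\frac{4k_j\mu_j^2}{|z_jw_j|}\ge C^{-1}\mu_j^2. \tag{14}$$

The growth rates are unbounded. For each $k$, choose $l$ with $|l+2ak+k^2|\le\pi/Y$. Then $\Delta_{k,l}(w-ik)=\gamma/w-2kw+O(1)$ for small $w$. By Rouché's theorem, for every large $k$ there is a mode with
$$k_j=k,\qquad w_j=\sqrt{\gamma/(2k)}\,(1+o(1)),\qquad \lambda_j=\sqrt{2\gamma k}\,(1+o(1)). \tag{15}$$

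We shall need the following condition on the periods.

**(D)** The points $z_j,w_j$ $(j\in J_+)$ are pairwise distinct.

**Lemma 3.1.** If $\gamma\le1/2$, then (D) always holds. For arbitrary $\gamma$ and $a$, it holds for all $Y$ outside a discrete set.

*Proof.* If $z_j=z_h$ or $w_j=w_h$ with $j\ne h$, we may assume $k_j<k_h$. Then $w_j=z_{h-j}$ or $w_{h-j}=z_j$, respectively. It is thus enough to consider a coincidence $w_j=z_h$. By (12) it forces $k_jk_h^2<2\gamma$, which proves the first claim.

The points $z_j,w_j,w_h$ then have the form $\mu+i\nu_1,\mu+i\nu_2,\mu+i\nu_3$ and share the same value of $\operatorname{Re}E$. So the $\nu$'s are the three roots of an equation $(2\nu+C)(\nu^2+\mu^2)=\gamma$. Vieta's formulas give
$$\mu^2=\nu_1\nu_2+\nu_2\nu_3+\nu_3\nu_1,\qquad(\nu_1+\nu_2)(\nu_2+\nu_3)(\nu_3+\nu_1)=-\gamma/2 .$$
Since $\nu_2-\nu_1=k_j$ and $\nu_3-\nu_2=k_h$, the triple belongs to a finite list independent of $Y$.

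Each triple determines $l_j$ and $l_h$. These are not both zero, because the three solutions of $E(z)=\text{const}$ have the purely imaginary sum $2ia$. Hence $Yl\in2\pi\mathbb Z$ for one of finitely many numbers $l\ne0$. ∎

Condition (D) is assumed in all two-dimensional statements below.

### 3.2. Breather solution for $M\le\infty$

Let $\delta>0$ and $-\infty<T\le\infty$. We define two sets.

* $\mathcal U_\delta(T)$ consists of the $C^\infty$ solutions of (1) on $\mathbb T^2\times(-\infty,T)$ for which $q-1$, $u$ and each of their spatial derivatives are uniformly $O(e^{\delta t})$ as $t\to-\infty$.
* $\mathcal A_\delta(T)$ consists of the sequences $(c_j)_{j\in J_+}$ such that $c_j=0$ whenever $\lambda_j<\delta$, and
$$\sup_jk_j^s|c_j|e^{\lambda_jt}<\infty\qquad\text{for all } s\text{ and all } t<T .$$

The last condition says exactly that the linearized solution $u_{\rm lin}=-2\partial_x\sum_{j\in J}b_j$ is smooth for $t<T$.

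We apply Theorem 2.3 to the modes with $\lambda_j\ge\delta$, for which $\mu_j\ge\delta/(2k_j)$. In the right half-plane we have $w_j\to0$ and $z_j\to\infty$, so by (D) these two sets lie at a positive distance from each other. Hence $\kappa_j\le Ck_j$, and (5) holds for $t<T$. As $t\to-\infty$, the sums in (5) are $O(e^{\delta t})$. By the Neumann series, so are $q-1$, $u$ and $m-1$, with all derivatives.

The solution determines $c$. Indeed, for large real $z$ we have $\|A_z-\gamma/z\|_{L^2\to L^2}<\delta$ on a half-line $t\le t_*$. There (3) has at most one solution with $m-1=O(e^{\delta t})$. By analytic continuation $q$ determines $m$, and then (8) determines $c_j$. Thus we obtain:

**Theorem 3.2.** Formula (9) defines an injective map $\mathcal A_\delta(T)\to\mathcal U_\delta(T)$.

Let $M$ be the number of nonzero $c_j$ with $j\in J_+$. For example, $M=1$ gives
$$f=\Big|1-\frac{b_j}{ik_j}\Big|^2+\frac{|b_j|^2}{4\mu_j^2}.$$
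For finite $M$ the solution is global. As $t\to+\infty$ the full $2M\times 2M$ minor dominates in (6), and it contains a nonzero Cauchy determinant. So $u\to0$, and $q$ tends to the unimodular constant $\prod w_j/z_j$, the product being over the $2M$ active indices. These solutions are the homoclinic orbits of [11].

## 4. Completeness of the breathers

Let $(q,u)\in\mathcal U_\delta(T)$ be arbitrary. We shall construct its wave function $m(z)$ and show that it has the form (7).

Fix $t_*<T$ and an integer $s\ge5$. Constants may depend on these and on the solution. Since $(\partial_t+\partial_y)\langle|q|^2\rangle=0$, the limit $t\to-\infty$ gives
$$\langle|q|^2\rangle=1. \tag{16}$$

### 4.1. The time equation

Let $\mathcal B_s$ consist of the operators on $L^2(\mathbb T^2)$ that commute with functions of $y$ and satisfy
$$Xe^{inx}=\sum_{(k,l)\in\Gamma}X_{k,l}(n)e^{i(n+k)x+ily},\qquad \|X\|_s=\sum_{k,l}(1+|k|+|l|)^s\sup_n|X_{k,l}(n)|<\infty .$$
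This is a Banach algebra with isometric adjoint $\dagger$, and it acts boundedly on $H^s(\mathbb T^2)$. We say that the entry $(k,l,n)$ lies in column $n$ and row $n+k$.

Put $A^0=\gamma D_z^{-1}$ and $\mathcal L^0=\partial_y+E(D_z)$. The commutators $[A^0,\cdot\,]$ and $[\mathcal L^0,\cdot\,]$ multiply the entry $(k,l,n)$ by
$$\Lambda=\Lambda_k(z+in)\qquad\text{and}\qquad\Delta=\Delta_{k,l}(z+in),$$
respectively. We call $\operatorname{Re}\Lambda$ the *rate* of the entry. Rates add under multiplication of operators.

For $z$ in $\Sigma=\{z\ne0:|\operatorname{Im}z|<3/4\}$, we first solve
$$\Phi_t=A_z\Phi-\Phi A^0. \tag{17}$$
Let $\Pi_0$ be the operator of taking the mean in $x$. By (16), $\Pi=q\Pi_0q^*$ is a projection. Solve $G_t=[\Pi_t,\Pi]G$ with $G(-\infty)=I$. Then $\|G^{\pm1}-I\|_s=O(e^{\delta t})$, and differentiation shows that $G^{-1}\Pi G=\Pi_0$.

Write $A_z=\gamma\Pi/z+\gamma qR_zq^*$ with $R_z=D_z^{-1}(I-\Pi_0)$. The substitution $\Phi=G(I+X)$ turns (17) into
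$$X_t=[A^0,X]+B(I+X),\qquad B=\gamma(G^{-1}qR_zq^*G-R_z)-G^{-1}G_t. \tag{18}$$
The pole at $z=0$ has cancelled from $B$. Hence there is $\beta>0$ such that $\|B\|_s\le\beta e^{\delta t}$ for all $z\in\Sigma$ and $t\le t_*$.

**Lemma 4.1.** Let $0<\theta<\delta$, let $t_0\le t_*$, and let $V\subset\Sigma$ be open. Suppose that each entry is of one of two types:

* *slow*, with rate $<\theta$ throughout $V$;
* *fast*, with rate $\ge\theta+8\beta e^{\delta t_0}$ throughout $V$.

Then (17) has an invertible solution $\Phi\in\mathcal B_s$ for $t<T$, holomorphic in $z\in V$, with $\|\Phi-I\|_s\le Ce^{\theta t}$ for $t\le t_0$. The constant $C$ is independent of $V$ and $z$.

*Proof.* Consider the equation
$$X(t)=\int_{-\infty}^te^{\Lambda(t-t')}[B(I+X)]_{\rm slow}\,dt'-\int_t^{t_0}e^{\Lambda(t-t')}[B(I+X)]_{\rm fast}\,dt',$$
where the exponentials act entrywise. Use the norm $\sup_{t\le t_0}e^{-\phi(t)}\|X(t)\|_s$, with $\phi(t)=\theta t+(4\beta/\delta)e^{\delta t}$.

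The part of the first integral that is linear in $X$ has norm at most $1/4$, because $(\phi-\theta t)'=4\beta e^{\delta t}$. For the second integral, $\phi'\le\theta+4\beta e^{\delta t_0}$ gives the same bound $1/4$. The terms without $X$ are $O(e^{\theta t})$.

The iteration therefore converges uniformly on $V$ to a holomorphic solution of (18). The resulting $\Phi$ is invertible for very negative $t$. The linear equation (17) continues it to $t<T$ and preserves invertibility. ∎

Every point of $\Sigma$ has a neighbourhood to which the lemma applies, with $\theta$ as close to $\delta$ as we wish. Indeed, the rates are differences of terms of the null sequence $\operatorname{Re}\gamma/(z+in)$, so their closure is countable. Choose $\theta$ outside this closure, $t_0$ very negative, and $V$ a small disc.

### 4.2. The spatial equation and the amplitudes

Put $N=\Phi^{-1}\mathcal L_z\Phi-\mathcal L^0$, so that
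$$\Phi N=[\partial_y+2aD_z+iD_z^2+A^0,\ \Phi-I]+(iu+A_z-A^0)\Phi .$$
For bounded $z$, the differential part of the commutator multiplies entries by $O((1+|k|+|l|)^2(1+|n|))$. Hence
$$\|N(1+|\partial_x|)^{-1}\|_{s-2}\le C(1+|z|^{-1})\,\|\Phi^{-1}\|_s\,e^{\theta t}. \tag{19}$$

Lemma 2.1 gives $N_t=[A^0,N]$, so each entry of $N$ is a constant times $e^{\Lambda t}$. By (19) the slow entries vanish. On a fast entry, either $|z+in|$ or $|z+i(n+k)|$ is at most $2\gamma/\theta$, so $|n|\le|k|+C$. It follows that $N\in\mathcal B_{s-3}$.

Next we solve $(\mathcal L^0+N)(I+Z)=(I+Z)\mathcal L^0$ for an operator $Z$ with only fast entries. Entrywise, the equation is
$$Z=-\Delta^{-1}(N+NZ). \tag{20}$$
Each multiplication by $N$ raises the rate by at least $\theta$, and the rates are bounded. So the iteration of (20) terminates.

Fast entries occur only when $\operatorname{Re}z\ne0$. By (10) and $|n|\le|k|+C$, all but finitely many of them have $|\Delta|\ge1$, locally uniformly in $z$. Thus $Z$ is meromorphic with values in $\mathcal B_{s-3}$, and $Z_t=[A^0,Z]$. The operator $W=\Phi(I+Z)$ is invertible away from the poles and satisfies
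$$W_t=A_zW-WA^0,\qquad \mathcal L_zW=W\mathcal L^0,\qquad W\to I\quad(t\to-\infty). \tag{21}$$

If $W_1,W_2\in\mathcal B_2$ both satisfy (21), then any nonzero entry of $W_1^{-1}W_2-I$ has positive rate and $\Delta=0$. By (11), the solution of (21) is unique unless $z\equiv z_j \pmod{i\mathbb Z}$ for some $j\in J$. So the local constructions agree and do not depend on $s$.

Since $A_{-z^*}^\dagger=-A_z$ and $\mathcal L_{-z^*}^\dagger=-\mathcal L_z$, uniqueness gives $W(-z^*)^\dagger W(z)=I$. It also gives $W(z+i)=e^{-ix}W(z)e^{ix}$ where both sides are defined. Hence
$$m(z+in)=e^{-inx}\,W(z)(e^{inx})$$
defines a meromorphic solution of (3) on $\mathbb C\setminus i\mathbb Z$. It tends to $1$ as $t\to-\infty$, and
$$\langle e^{-ikx}m(z)\,m^\sharp(z+ik)\rangle=\delta_{k0}. \tag{22}$$

*Residues.* Column $n$ of (20) is a triangular system, ordered by increasing rate, whose divisors are the $\Delta_{k,l}(z+in)$. By (11) and (D), a divisor vanishes only when $z+in=z_j$. In that case only $\Delta_j$ vanishes, and its zero is simple. So $m$ has at most simple poles at the $z_j$ and is regular at the $w_j$.

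At such a point, with the entry $(k_j,l_j,n)$ fast, consider
$$v=\operatorname{Res}\,(I+Z)e^{inx},\qquad v'=e^{il_jy}(I+Z)e^{i(n+k_j)x}.$$
Both are annihilated by $\mathcal L^0+N-E(z_j)$, and both involve only modes that are fast for column $n$. Their coefficients of $e^{i(n+k_j)x+il_jy}$ are $c_je^{\Lambda_jt}$, for some constant $c_j$, and $1$. All other divisors are nonzero, so triangularity gives $v=c_je^{\Lambda_jt}v'$. Applying $\Phi$, we obtain
$$r_j:=\operatorname{Res}_{z_j}m=b_j\,m(w_j),\qquad b_j=c_je^{ik_jx+il_jy+\Lambda_jt}\qquad(j\in J). \tag{23}$$
If the entry is slow, (23) holds with $c_j=0$. In particular $c_j=0$ when $\lambda_j<\delta$, since we may then take $\theta>\lambda_j$.

*Complex conjugacy.* By (23), the functions
$$m(z)-\frac{b_j}{z-z_j}m(z+ik_j),\qquad m^\sharp(z+ik_j)+\frac{b_{-j}^*}{z-z_j}m^\sharp(z)$$
are regular at $z_j$. Multiply their product by $e^{-ik_jx}$ and take the mean in $x$. By (22) the result is $e^{-ik_jx}(b_{-j}^*-b_j)/(z-z_j)$. This must be regular at $z_j$, so $c_{-j}=c_j^*$.

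### 4.3. Estimates near $z=0$

Let $|z|$ be so small that $|\operatorname{Re}\gamma/(z+in)|<\delta/16$ for all $n\ne0$, and put $\lambda(z)=|\operatorname{Re}\gamma/z|$. We apply Lemma 4.1 in a neighbourhood of $z$ as follows.

(i) If $\lambda(z)\le\delta/2$, take $\theta=3\delta/4$ and $t_0=t_*$. All entries are slow.

(ii) If $\lambda(z)>\delta/2$, take $\theta=\delta/4$. The fast entries are those with $k\ne0$ in row $0$ if $\operatorname{Re}z>0$, and in column $0$ if $\operatorname{Re}z<0$. When $\lambda(z)\ge\delta/2+8\beta e^{\delta t_*}$, take $t_0=t_*$. Otherwise take a fixed $t_0$ with $8\beta e^{\delta t_0}\le\delta/8$. In this last situation all rates are bounded by a constant, so Gronwall's inequality for (18) extends the uniform bound up to $t_*$.

In each case the product of two operators with only fast entries is zero. The operator $P=\Phi(-z^*)^\dagger\Phi(z)-I$ satisfies $P_t=[A^0,P]$ and $P=O(e^{\theta t})$, so it has only fast entries. Therefore $\Phi^{-1}=(I-P)\Phi(-z^*)^\dagger$. Together with (19), this gives, uniformly for small $z$ and $t\le t_*$,
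$$\|\Phi^{\pm1}\|_s\le C,\qquad \|N\|_{s-3}\le C/|z|,\qquad Z=-\Delta^{-1}N. \tag{24}$$

*Decay of the amplitudes.* Let $j\in J_+$, with $\lambda_j\ge\delta$ and $k_j$ large. The point $z=w_j$ falls under (ii), because $\lambda(w_j)>\lambda_j$. Take the residue of the entry $(k_j,l_j,-k_j)$ of $Z$ at this point. By (12), (14), (24) and $\mu_j\ge\delta/(2k_j)$,
$$|c_j|e^{\lambda_jt_*}=\frac{|N_{k_j,l_j}(-k_j)|_{t=t_*}}{|\Delta_j'(z_j)|}\le Ck_j^{6-s}. \tag{25}$$
Since $s$ and $t_*$ are arbitrary, $c\in\mathcal A_\delta(T)$.

The values $m(w_j)$ and $m(w_{-j})$ come from column $0$ at $z=w_j$ and from column $-k_j$ at $z=-w_j^*$. These columns of $Z$ vanish, so both values are bounded by (24). Hence the residues $r_j$ decay faster than any power of $|k_j|$.

*Bounds on circles.* Let $\varepsilon_p=(\gamma/(2p+1))^{1/2}$, with $p$ a large integer. On $|z|=\varepsilon_p$, in case (ii), we have $|\operatorname{Re}z|\ge\delta\varepsilon_p^2/(2\gamma)$. Every fast entry then satisfies
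$$|\operatorname{Re}\Delta|=|\operatorname{Re}z|\,\Big|2p+1\pm2k-\frac{\gamma}{|z\pm ik|^2}\Big|\ge\frac12|\operatorname{Re}z| .$$
Indeed, $2p+1\pm2k$ is odd, and the last fraction exceeds $1/2$ only for bounded $k$. By (24), $\|W\|_2\le C\varepsilon_p^{-3}$ on the whole circle.

By (12), we also have $|\gamma|w_j|^{-2}-(2p+1)|\ge1/2$ for all $j\in J_+$ once $p$ is large. Modulo $i\mathbb Z$, the poles $z_{\pm j}$ equal $w_j$ and $-w_j^*$. So every pole stays at distance at least $C^{-1}\varepsilon_p^3$ from the circles $|z-in|=\varepsilon_p$.

### 4.4. Reconstruction

Fix $t\le t_*$. The function
$$d(z)=m(z)-1-\sum_{j\in J}\frac{r_j}{z-z_j}$$
is holomorphic on $\mathbb C\setminus i\mathbb Z$, with values in $L^2(\mathbb T^2)$. It is $O(\varepsilon_p^{-3})$ on the circles $|z-in|=\varepsilon_p$, so it has at most a pole at $in$.

On the imaginary axis, (22) gives $\langle|m|^2\rangle=1$, and the sum is bounded by $\sum\|r_j\|/|\operatorname{Re}z_j|<\infty$. These singularities are therefore removable, and $d$ is entire.

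For large $|\operatorname{Re}z|$ all entries are slow with $\theta=\delta/2$, and $W=\Phi$ is uniformly bounded. Since $\|A_z-A^0\|_s\le Ce^{\delta t}/|\operatorname{Re}z|$, we get
$$W-I=\int_{-\infty}^te^{\Lambda(t-t')}[(A_z-A^0)W]\,dt'=O(1/|\operatorname{Re}z|).$$
Thus $d\to0$ uniformly as $|\operatorname{Re}z|\to\infty$.

Choose a long horizontal segment in $0<\operatorname{Im}z<1/2$, symmetric about the imaginary axis, whose translates by $i\mathbb Z$ avoid all $z_j$. The operator $W$ is bounded on this segment. Modulo $i\mathbb Z$, the $z_j$ accumulate only at $0$. Hence $d$ is uniformly bounded on all the translates. The maximum principle on rectangles shows that $d$ is bounded, and Liouville's theorem gives $d=0$.

Now (23) reads $r=b+Kr$. By Lemma 2.2, $m$ is the wave function (7) of the breather $(\hat q,\hat u)$ with amplitudes $c$. So the first equation of (2) holds with both potentials $u$ and $\hat u$. As $m\ne0$ for large real $z$, we conclude that $u=\hat u$.

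It follows that $(\partial_t+\partial_y)\langle|q-\hat q|^2\rangle=0$, and the limit $t\to-\infty$ gives $q=\hat q$. Combined with Theorem 3.2, this proves the main result.

**Theorem 4.2.** Assume (D). For every $\delta>0$ and $-\infty<T\le\infty$, formula (9) is a bijection from $\mathcal A_\delta(T)$ onto $\mathcal U_\delta(T)$. Thus every doubly periodic solution that tends exponentially in $C^\infty$ to the plane wave as $t\to-\infty$ is an $M$-breather, $0\le M\le\infty$, with unique amplitudes.

A solution of the one-dimensional system may be regarded as $Y$-periodic, with $Y$ chosen so that (D) holds. Translation by $y_0$ multiplies $c_j$ by $e^{il_jy_0}$. By uniqueness, $c_j=0$ unless $l_j=0$. By (13), only finitely many modes have $l_j=0$. This gives a statement with no condition on the period.

**Theorem 4.3.** Every spatially periodic solution of the one-dimensional YO system that tends exponentially in $C^\infty$ to the plane wave as $t\to-\infty$ is a finite $M$-breather. It is global, and as $t\to+\infty$ it returns to the plane wave with a constant phase shift.

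## 5. Lifespan and blow-up

### 5.1. Exact lifespan

Let $c$ belong to some $\mathcal A_\delta(T)$. The lifespan of the corresponding linearized solution is
$$T(c)=\sup\Big\{t:\ \sup_jk_j^s|c_j|e^{\lambda_jt}<\infty\ \text{ for every } s\Big\}.$$
By Theorem 3.2, the breather is smooth for $t<T(c)$. Suppose it had a smooth continuation to $t<T'$, with $T'>T(c)$. By Theorem 4.2, the continuation would have amplitudes in $\mathcal A_\delta(T')$. By injectivity these amplitudes equal $c$, which contradicts the definition of $T(c)$. Hence:

**Theorem 5.1.** The maximal time of smooth existence of the breather with amplitudes $c$ is exactly $T(c)$.

### 5.2. Blow-up at a prescribed time

Start from a finite breather $(q_0,u_0)$, with determinant $f_0$ and matrix $K_0$. Add one mode $j$ from (15), with $k=k_j\to\infty$ and
$$c_j=2\mu_je^{-\lambda_j\bar t}, \tag{26}$$
where $\bar t$ is fixed. Taking a Schur complement gives
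$$F:=\frac f{f_0}=\det\big(\delta_{hh'}-b_hQ(w_h,z_{h'})\big)_{h,h'=\pm j},$$
$$Q(w,z)=\frac1{w-z}+\sum_{h,h'\ \rm old}\frac{[(I-K_0)^{-1}]_{hh'}\,b_{h'}}{(w-z_h)(w_{h'}-z)} .$$
Since $w_j\to0$ and $z_j=-ik+o(1)$, at time $\bar t$ we have, in $C^2(\mathbb T^2)$,
$$Q(w_j,z_j)=\frac{q_0+o(1)}{ik},\qquad Q(w_{\pm j},z_{\mp j})=\pm\frac1{2\mu_j}+O(1).$$
Also $Q(w_{-j},z_{-j})=Q(w_j,z_j)^*$, because $F$ is real for every complex $c_j$.

At time $\bar t$ we have $|b_j|=2\mu_j$ and $k|b_j|=\lambda_j$. Therefore
$$F=2+o(1),\qquad F_x=o(1),\qquad F_{xx}=-2\operatorname{Re}(ikb_jq_0)+o(\lambda_j).$$
Hence $u=-2\operatorname{Re}(ikb_jq_0)+o(\lambda_j)$. By (16) and the Riemann–Lebesgue lemma, with normalized measure on $\mathbb T^2$,
$$\|u(\bar t)\|_{L^2}=2\sqrt{\gamma k}\,(1+o(1)). \tag{27}$$
On the other hand, for $t<\bar t$ the quantity $k^s|c_j|e^{\lambda_jt}$ tends to $0$ for every $s$. So $(q,u)\to(q_0,u_0)$ in $C^\infty$ on compact subsets of $t<\bar t$.

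Now let $0=T_0<T_1<T_2<\cdots$ with $T_n\to T$. Let numbers $H_n$, an integer $s_0$ and $0<\epsilon<1$ be given. Add modes one at a time according to (26), with $\bar t=T_n$ at step $n$. At this step take $k$ larger than all earlier wavenumbers, and so large that:

* $\lambda_j\ge1$ and $k^n|c_j|e^{\lambda_jT_{n-1}}\le1$;
* the new solution has $\|u(T_n)\|_{L^2}\ge H_n+1$;
* the solution changes by at most $2^{-n}\epsilon$ in $C^{s_0}(\mathbb T^2\times[0,T_{n-1}])$.

The resulting sequence $c$ lies in $\mathcal A_1(T)$, and the finite breathers converge to the corresponding solution (9). This yields:

**Theorem 5.2.** Let $0<T\le\infty$, let $T_n>0$ increase strictly to $T$, and let $H_n$ be arbitrary. There is a solution in $\mathcal U_1(T)$, with data at $t=0$ arbitrarily close to the plane wave in $C^\infty$, such that
$$\|L(T_n)-\alpha\|_{L^2}\ge H_n\qquad\text{for all } n .$$
In particular, the long wave can become unbounded in $L^2$ at any prescribed finite time.

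### 5.3. Smooth data without a solution

Take $c_j=\epsilon\exp(-k_j^{1/3})$ on the modes (15), and $c_j=0$ otherwise. Then $T(c)=0$, while (5) holds on the closed half-space $t\le0$. By Theorem 2.3 the solution is smooth up to and including $t=0$. Its values there tend to $(1,0)$ in $C^\infty$ as $\epsilon\to0$.

Suppose that a smooth solution with these data existed on $0\le t<t_1$. The equations (1) determine all time derivatives from the data, so it would join the breather smoothly. This contradicts Theorem 5.1, and we obtain:

**Theorem 5.3.** Every $C^\infty$ neighbourhood of the plane wave contains data for which the doubly periodic YO system has no $C^\infty$ solution on any interval $[0,t_1)$ with $t_1>0$.

**Remark 5.4.** Gevrey order $2$ in $x$ is the threshold for global existence on the unstable manifold. Let $\eta>0$ and $0<\tau\le1$, and consider the Fourier $\ell^1$ norms with weights $(1+|k|+|l|)^se^{\eta|k|^\tau}$. Suppose that $q-1$ and $u$ are $O(e^{\delta t})$ in these norms, for all $s$, on some half-line $t\le t_*$.

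The weights are symmetric and submultiplicative, so they may be used in the definition of $\mathcal B_s$. The bound (25) then gains the factor $e^{-\eta k_j^\tau}$. If $\tau>1/2$, the inequality $\lambda_j<\sqrt{2\gamma k_j}$ gives $T(c)=\infty$.

For $\tau=1/2$ this conclusion fails. The solutions of Theorem 5.2 have bounded amplitudes, supported on modes with $\lambda_j\ge C^{-1}\sqrt{k_j}$. For very negative $t$, the Neumann series for $r$ therefore converges in these norms. So these solutions satisfy the hypothesis, and they blow up when $T<\infty$ and $H_n\to\infty$.

## 6. Summary and discussions

The finite breathers of [11] are part of a nonsingular family with countably many components. On the torus this family contains every solution that leaves the plane wave exponentially in $C^\infty$, and each member stays smooth exactly as long as its linearization. In one dimension all such solutions are finite homoclinic breathers. In two dimensions infinitely many breathers can accumulate at a finite time, which produces blow-up and smooth data without a solution.

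Two cases are not covered. For the exceptional periods at which (D) fails, the wave function may have multiple poles, and (6) would need a confluent form. Solutions that approach the plane wave more slowly than every exponential are also not classified here.
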